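\documentclass[11pt]{amsart}

\usepackage{fullpage, enumitem, url}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{subs}[theorem]{ }

\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bL{\mathbb{L}}
\def\cO{\mathcal{O}}

\title{On the contact loci and learning coefficients of tensor trains and tree tensor networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the learning coefficient and its multiplicity for every tree tensor network and every tensor that it represents. The coefficient is half the codimension of the fiber for all tensor trains, and it can be smaller when the tree branches.
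\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Phi$ be a non-constant polynomial map between real vector spaces, let $T$ be a point of its image, and put $K(A)=\Vert \Phi(A)-T\Vert^2$. Take a real point $A$ of the fiber $Z=\Phi^{-1}(T)$ and a smooth function $\varphi\geq 0$ with small support and $\varphi(A)>0$. The integral $\int K^z\varphi$ is meromorphic in $z$. We write $-\lambda_A$ for its largest pole and $m_A$ for the order of this pole. The \textit{learning coefficient}, or real log canonical threshold, and its \textit{multiplicity} are
\[
\lambda=\min_{A\in Z(\bR)}\lambda_A,\qquad m=\max\{m_A\mid \lambda_A=\lambda\}.
\]
They are the basic invariants of Watanabe's singular learning theory. For a statistical model whose Kullback--Leibler divergence is comparable to $K$, the normalized Bayesian free energy of $N$ samples is $\lambda\log N-(m-1)\log\log N+O_p(1)$, see \cite{Wat09}.

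Exact values are known for few families of models. Aoyagi and Watanabe computed $(\lambda,m)$ for the product of two matrices, see \cite{AW05}, and Aoyagi treated products of any length, that is, deep linear networks, see \cite{Aoy24}. Both works use explicit blow-ups. Pepin Lehalleur and Rim\'anyi found the codimension of $Z$ for deep linear networks and deduced from Aoyagi's formula that $2\lambda=\operatorname{codim}Z$, see \cite{LR24}. Recently, Treisman gave a proof by arcs and Smith normal forms for two factors, and obtained $\lambda$ in the same way for three factors with $T=0$, see \cite{Tre26}. For tensors of higher order, Yoshida and Watanabe proved an upper bound in the case of sums of rank one tensors, see \cite{YW23}.

The multilinear counterparts of deep linear networks are the \textit{tree tensor networks}. They include tensor trains, also called matrix product states \cite{Ose11}, and the hierarchical formats of \cite{HK09}. Paired with a tensor product of feature maps, they give regression models of arbitrary depth which are non-linear in the input, see \cite{SS16}. The critical points of their loss functions are studied in \cite{FWBH26}. We have not found their learning coefficients in the literature outside the case of linear networks. In this paper we compute $(\lambda,m)$ for all trees, all dimensions, and all $T$.

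Let $\Gamma$ be a finite tree with $n\geq 1$ edges. Fix a physical dimension $d_v\geq 1$ for each vertex $v$ and a bond dimension $r_e\geq 1$ for each edge $e$. A parameter is a family $A=(A_v)$ of tensors, called cores, and contracting them along all edges defines
\[
\Phi:\ \mathcal P=\bigoplus_v\Big(\bR^{d_v}\otimes\bigotimes_{e\ni v}\bR^{r_e}\Big)\longrightarrow\bigotimes_v\bR^{d_v}.
\]
Fix $T\in\Phi(\mathcal P)$. Removing an edge $e$ divides the vertices into two sets and turns $T$ into a matrix. Its rank $\rho_e\leq r_e$ is the \textit{true rank} at $e$. We call $A\in Z(\bR)$ \textit{minimal} if it comes from a representation of $T$ with bond dimensions $\rho_e$ by padding the cores with zeros. Deep linear networks are the paths with $d_v=1$ at all inner vertices.

\begin{subs}{\bf General trees.}
Choose a root $o$. We label each edge by its endpoint $v\neq o$ farther from the root, and write $r_v,\rho_v$ accordingly. Let $\mathrm{ch}(v)$ be the set of children of $v$. Consider families $\bm\xi=(\xi_{v,i})$, where $v\neq o$ and $1\leq i\leq r_v$, such that
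\begin{equation}\label{xi}
0\leq\xi_{v,1}\leq\dots\leq\xi_{v,r_v}\leq 1,\qquad \xi_{v,i}=0\ \text{ for } i\leq\rho_v.
\end{equation}
For $0\leq\tau<1$, set
\[
x_v(\tau)=\#\{i\mid\xi_{v,i}\leq\tau\},\qquad
a_v(\tau)=d_v\cdot\#\Big\{(i_c)_{c\in\mathrm{ch}(v)}\ \Big|\ \sum_c\xi_{c,i_c}\leq\tau\Big\}.
\]
The second function is also defined for $v=o$, and it equals $d_v$ if $v$ has no children. Let $\Xi$ be the set of $\bm\xi$ with $x_v\leq a_v$ on $[0,1)$ for all $v\neq o$, and define
\begin{equation}\label{cost}
C(\bm\xi)=\int_0^1\Big(a_o+\sum_{v\neq o}(r_v+\rho_v-x_v)(a_v-x_v)\Big)\,d\tau.
\end{equation}
The set $\Xi$ is a finite union of rational polytopes on each of which $C$ is affine, see Lemma \ref{polyhedral}. We denote by $\Xi_{\min}$ the set of minimizers of $C$, and by $\Xi_k$ the set of points of $\Xi$ with coordinates in $\frac1k\bZ$.
\end{subs}

\begin{theorem}[Learning coefficients of tree tensor networks]\label{ThmA}
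For every tree tensor network and every $T\in\Phi(\mathcal P)$, the following hold.
\begin{enumerate}
\item The solutions of $\Phi(A)=T$ modulo $t^k$ form a variety of codimension $k\cdot\min_{\Xi_k}C$, and its real locus has the same codimension. In particular, $\operatorname{codim}Z=\min_{\Xi_1}C$.
\item The learning coefficient and its multiplicity are
\[
\lambda=\frac12\min_{\Xi}C,\qquad m=1+\dim\Xi_{\min}.
\]
\item Every minimal $A\in Z(\bR)$ satisfies $(\lambda_A,m_A)=(\lambda,m)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The pair $(\lambda,m)$ thus depends on $T$ only through the true ranks, and it is computed by finitely many linear programs. By (3), it governs $\int K^z\varphi$ for every smooth compactly supported prior $\varphi$ which is positive at some minimal parameter. We do not compute $\lambda_A$ at the other points of $Z$.
\end{remark}

\begin{subs}{\bf Tensor trains.}
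Let $\Gamma$ be the path with vertices $1,\dots,n+1$ and root $n+1$. Put $x_0=1$ and
\begin{align*}
\Lambda&=\{\bm x\in\bZ^n\mid\rho_i\leq x_i\leq\min(r_i,d_ix_{i-1})\text{ for }1\leq i\leq n\},\\
Q(\bm x)&=d_{n+1}x_n+\sum_{i=1}^n(r_i+\rho_i-x_i)(d_ix_{i-1}-x_i).
\end{align*}
We order $\Lambda$ coordinatewise.
\end{subs}

\begin{theorem}[Learning coefficients of tensor trains]\label{ThmB}
For every tensor train and every $T\in\Phi(\mathcal P)$,
\[
2\lambda=\min_\Lambda Q=\operatorname{codim}Z,
\]
and $m$ is the largest cardinality of a chain in $\Lambda$ consisting of minimizers of $Q$.
\end{theorem}

Minimizing $Q$ is a shortest path problem. For $d_2=\dots=d_n=1$, we recover the equality of \cite{LR24} at every depth, without using \cite{Aoy24}.

\begin{subs}{\bf Homogeneous networks.}
We say that the data are \textit{homogeneous} if there are integers $\rho\geq1$, $\kappa\geq2$, and $r$ with $\rho\leq r\leq\kappa\rho$, such that
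\[
r_e=r,\quad\rho_e=\rho\quad\text{for all }e,\qquad d_v\,\rho^{\deg v}=\kappa\rho^2\quad\text{for all }v.
\]
The last condition says that the cores of a smallest representation of $T$ all have the same number of entries. It holds on any tree if $T$ has rank one and all $d_v=\kappa$. It holds with $\kappa=\rho$ if all these cores have shape $\rho\times\rho\times\rho$.

Let $\ell$ be the number of leaves of $\Gamma$. A \textit{leg} is a maximal path which contains a leaf and whose inner vertices have degree $2$ in $\Gamma$. Let $q$ be the number of legs and $n'$ the total number of their edges. Thus $q=\ell$, unless $\Gamma$ is a path, in which case $q=1$.
\end{subs}

\begin{theorem}[Closed formulas for homogeneous networks]\label{ThmC}
Suppose the data are homogeneous. Put $s=r-\rho$ and $C_0=\kappa\rho^2+n(\kappa-1)\rho r$. Then:
\begin{enumerate}
\item We have
\[
2\lambda=C_0-\frac{\ell}{2}\Big\lfloor\frac{s^2}{4}\Big\rfloor,\qquad
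\operatorname{codim}Z=C_0-\Big\lfloor\frac{s^2}{4}\Big\rfloor.
\]
\item If $\kappa\geq3$, then
\[
m=\begin{cases}
1,&s=0,\\
n+1,&s=1,\\
n'-q+1,&s\geq2\text{ even},\\
2n'-q+1,&s\geq3\text{ odd}.
\end{cases}
\]
\end{enumerate}

In particular, $2\lambda=\operatorname{codim}Z$ if and only if $\Gamma$ is a path or $s\leq1$.
\end{theorem}

For $n=1$, these are the formulas of \cite{AW05} for a square matrix $T$.

The proofs rest on the decomposition of the jets of matrices into orbits indexed by Smith normal forms. It was used by Docampo for determinantal varieties \cite{Doc13}, and by Treisman for learning coefficients \cite{Tre26}. The cores of a tensor network have no such normal form. We apply the decomposition instead to the matrix obtained by contracting a whole subtree. The equation $\Phi(A)=T$ forces the row module of this matrix to contain a fixed free module. Subject to this condition, the isomorphism types of the row modules can be counted one vertex at a time.

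\begin{subs}{\bf Organization.}
Section \ref{Preliminaries} explains how to read $(\lambda,m)$ from real jets. Section \ref{Contact} computes the classes of the contact loci of $Z$. The three theorems are proved in Section \ref{Learning}.
\end{subs}

\section{Preliminaries}\label{Preliminaries}

\begin{subs}{\bf Jets and contact loci.}\label{jets}
Let $\mathcal I=(f_1,\dots,f_p)$ be a non-zero ideal of polynomials on $\mathbb A^\delta_{\bR}$ having a real zero, and put $K=\sum f_i^2$. In our application, $\delta=\dim\mathcal P$ and the $f_i$ are the entries of $\Phi(A)-T$. For $k\geq1$, let $\mathscr X_k\subset\mathbb A^{k\delta}_\bR$ be the locus of $(k-1)$-jets with contact order at least $k$ along $\mathcal I$. Its points over a field $F\supset\bR$ are the common zeros of the $f_i$ in $(F[t]/(t^k))^\delta$.

Choose a log resolution $\mu:Y\to\mathbb A^\delta_\bR$ of $\mathcal I$ which is defined over $\bR$ and is an isomorphism outside the zero locus. Write $\mathcal I\cdot\cO_Y=\cO_Y(-\sum_{i\in S}N_iE_i)$ and $K_\mu=\sum_{i\in S}(\nu_i-1)E_i$. For $I\subset S$, let $E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$. If $E_I$ has a real point, then $E_I^\circ(\bR)$ is a non-empty manifold of dimension $\delta-|I|$.

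Near a real point of $E_I^\circ$, the function $K\circ\mu$ is a positive unit times $\prod_{i\in I}y_i^{2N_i}$, where $y_i$ is a local equation of $E_i$. This gives the standard formulas, see \cite{Wat09}:
\begin{equation}\label{resolution}
2\lambda=\min_{E_i(\bR)\neq\varnothing}\frac{\nu_i}{N_i},\qquad
m=\max\{|I|\mid I\subset S_\lambda,\ E_I(\bR)\neq\varnothing\},
\end{equation}
where $S_\lambda=\{i\in S\mid\nu_i=2\lambda N_i\}$. The set
\begin{equation}\label{Sigma}
\Sigma=\{A\mid(\lambda_A,m_A)=(\lambda,m)\}=\bigcup_{I\subset S_\lambda,\ |I|=m}\mu(E_I(\bR))
\end{equation}
is non-empty, and it is closed in the Euclidean topology because $\mu$ is proper.
\end{subs}

\begin{subs}{\bf Grothendieck ring of real varieties.}
For a field $F$, let $K_0(\mathrm{Var}_F)$ be the Grothendieck ring of $F$-varieties and $\bL=[\mathbb A^1]$. Every constructible set has a class in this ring. For a constructible subset $W$ of an affine space $\mathbb A^e$, we call $[W]\bL^{-e}$ the \textit{volume} of $W$ in $\mathbb A^e$. Taking the preimage under a linear surjection preserves volumes.

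We will use the following standard fact. Let $W\to W'$ be a morphism of constructible sets, and suppose there is a polynomial $P$ such that the fiber over every scheme point of $W'$ has class $P(\bL)$ over the residue field. Then
\begin{equation}\label{fibration}
[W]=P(\bL)\cdot[W'].
\end{equation}
Indeed, the finitely many relations which prove the equality at a generic point spread out to an open set, and one concludes by noetherian induction.

By McCrory and Parusi\'nski \cite{MP03}, there is a ring homomorphism $\beta:K_0(\mathrm{Var}_\bR)\to\bZ[u]$, the virtual Poincar\'e polynomial, with $\beta(\bL)=u$. If $W(\bR)$ is empty, then $\beta(W)=0$. Otherwise $\beta(W)$ has degree $\dim W(\bR)$ and a positive leading coefficient. Since $\deg\beta(W)\leq\dim W$, it extends to the dimensional completion of $K_0(\mathrm{Var}_\bR)[\bL^{-1}]$, with values in $\bZ((u^{-1}))$.
\end{subs}

\begin{subs}{\bf Learning coefficients from real jets.}
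The next statement is a real form of the jet criterion of \cite{Mus02,ELM04}. For the threshold, see also \cite{Jau26}. We give a proof because we need the multiplicity as well.
\end{subs}

\begin{proposition}\label{criterion}
Put $B_k=\beta(\mathscr X_k)u^{-k\delta}$. There is $k_0\geq1$ such that, for all large multiples $k$ of $k_0$, the Laurent polynomial $B_k$ has degree $-2\lambda k$, and its leading coefficient lies between two positive constant multiples of $k^{m-1}$.
\end{proposition}

\begin{proof}
The volume of $\mathscr X_k$ is the motivic measure of the arcs of contact order at least $k$. By the change of variables formula \cite{DL99,CLNS18}, which holds over every field of characteristic zero,
\[
B_k=\sum_{I\subset S}u^{-\delta}\beta(E_I^\circ)(u-1)^{|I|}\sum_{\bm p\in\bZ_{>0}^I,\ \bm p\cdot\bm N\geq k}u^{-\bm p\cdot\bm\nu}.
\]
Only the sets $I$ with $E_I(\bR)\neq\varnothing$ contribute. For such $I$, the term indexed by $(I,\bm p)$ has degree $-\bm p\cdot\bm\nu$, and its leading coefficient is positive and depends only on $I$. By \eqref{resolution},
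\[
\bm p\cdot\bm\nu\geq2\lambda\,\bm p\cdot\bm N\geq2\lambda k,
\]
with equality exactly when $I\subset S_\lambda$ and $\bm p\cdot\bm N=k$. Let $k_0$ be a common multiple of the $N_i$. For $I\neq\varnothing$ and large $k\in k_0\bZ$, the number of positive solutions of $\bm p\cdot\bm N=k$ has order $k^{|I|-1}$. The largest value of $|I|$ that occurs is $m$.
\end{proof}

\section{Contact loci}\label{Contact}

In this section, $k\geq1$ is fixed, $F\supset\bR$ is a field, and $\cO=F[t]/(t^k)$. A finite $\cO$-module is regarded as an affine space over $F$.

\begin{subs}{\bf Orbits of submodules.}
By the Smith normal form, every submodule $L\subset\cO^D$ equals $\bigoplus_it^{\alpha_i}\cO e_i$ for some basis $(e_i)$ of $\cO^D$ and some exponents $0\leq\alpha_i\leq k$. The exponents determine the $\mathrm{GL}_D(\cO)$-orbit of $L$.
\end{subs}

\begin{definition}
The \textit{profile} of $L$ is the non-decreasing function
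\[
j\longmapsto\#\{i\mid\alpha_i\leq j\}=\dim_Ft^{k-1-j}L/t^{k-j}L,\qquad0\leq j<k.
\]
The profile of a matrix over $\cO$ is the profile of the module generated by its rows.
\end{definition}

The profile depends only on the isomorphism class of $L$. It is additive on direct sums, and the sum of its values is $\dim_FL$. Matrices with a given profile form a constructible set. If two matrices have exponents $(\alpha_i)$ and $(\alpha'_j)$, then their Kronecker product has exponents $\min(k,\alpha_i+\alpha'_j)$.

Let $\theta(p,p',h)$ be the volume of the set of matrices of rank $h$ among all $p\times p'$ matrices over a field. We set it equal to zero unless $0\leq h\leq\min(p,p')$. In this range, choosing the row space first gives
\begin{equation}\label{theta}
\theta(p,p',h)=\bL^{-pp'}[\mathrm{Gr}(h,p')]\prod_{i=0}^{h-1}(\bL^p-\bL^i).
\end{equation}
This is a Laurent polynomial in $\bL$ with leading term $\bL^{-(p-h)(p'-h)}$.

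The elimination in the next lemma is familiar from the theory of random matrices over local fields, see \cite{Eva02}. The passage from the Smith form of a matrix to that of its product with a random matrix is studied in \cite{VP21}.

\begin{lemma}\label{smith}
Let $L$ be a module with profile $a$, and let $b:\{0,\dots,k-1\}\to\bZ$. Put $b(-1)=0$. The set of $r$-tuples in $L$ which generate a module with profile $b$ has volume
\[
\Theta(r,a,b):=\prod_{j=0}^{k-1}\theta\big(r-b(j-1),\ a(j)-b(j-1),\ b(j)-b(j-1)\big)
\]
in $L^r$.
\end{lemma}

\begin{proof}
Order the exponents $\alpha_i$ of $L$ increasingly. Then $L^r$ is the space of matrices $Y$ with $r$ rows whose $i$-th column is divisible by $t^{\alpha_i}$. The reduction $Y(0)$ is an arbitrary $r\times a(0)$ matrix followed by zero columns. It must have rank $b(0)$, and this condition has volume $\theta(r,a(0),b(0))$. This proves the case $k=1$, and we proceed by induction on $k$.

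Fix $Y(0)$ of rank $b(0)$, over any extension of $F$. Constant row operations, and constant operations on the first $a(0)$ columns, preserve $L^r$ and all profiles. Hence we may assume that
\[
Y=\begin{pmatrix}Y_{11}&Y_{12}\\Y_{21}&Y_{22}\end{pmatrix},\qquad
Y(0)=\begin{pmatrix}I_{b(0)}&0\\0&0\end{pmatrix}.
\]
The columns of $Y_{12}$ and $Y_{22}$ with index $i>b(0)$ are then arbitrary multiples of $t^{\max(\alpha_i,1)}$. The matrix $Y$ is equivalent to the block sum of $I_{b(0)}$ and
\[
Y'=Y_{22}-Y_{21}Y_{11}^{-1}Y_{12}.
\]
For fixed $Y_{11},Y_{12},Y_{21}$, the map $Y_{22}\mapsto Y'$ is a translation of the space of all possible $Y_{22}$. Therefore $Y'/t$ runs over the $(r-b(0))$-tuples in a module over $F[t]/(t^{k-1})$ with profile $j\mapsto a(j+1)-b(0)$. Moreover, $Y$ has profile $b$ if and only if $Y'/t$ has profile $j\mapsto b(j+1)-b(0)$. The induction hypothesis gives the remaining factors, and \eqref{fibration} finishes the proof.
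\end{proof}

\begin{subs}{\bf Submodules containing a free module.}
The tensor $T$ enters through the following variant.
\end{subs}

\begin{lemma}\label{contain}
Let $L=U\oplus L'$ have profile $a$, where $U$ is free of rank $\rho$. The set of $r$-tuples in $L$ which generate a module containing $U$ and having profile $x$ has volume
\begin{equation}\label{Psi}
\Psi(r,\rho,a,x):=\theta\big(r+\rho-x(k-1),\rho,\rho\big)\cdot\Theta(r,a-\rho,x-\rho)
\end{equation}
in $L^r$. This volume is non-zero if and only if $x$ is non-decreasing and $\rho\leq x\leq\min(r,a)$. In that case, its leading term is $\bL^{-e}$, where
\[
e=\sum_{j=0}^{k-1}(r+\rho-x(j))(a(j)-x(j)).
\]
\end{lemma}

\begin{proof}
Regard an $r$-tuple as a homomorphism $(X,Y):\cO^r\to U\oplus L'$, with image $R$. Then $R\cap U=X(\ker Y)$. If $R\supset U$, then $R=U\oplus\operatorname{im}Y$. Hence our conditions say that $\operatorname{im}Y$ has profile $b=x-\rho$ and that $X(\ker Y)=U$.

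By Lemma \ref{smith}, the first condition has volume $\Theta(r,a-\rho,b)$. Fix such a $Y$ and put $h=b(k-1)$. By the Smith normal form, $\cO^r$ has a basis $(e_i)$ such that
\[
\ker Y=\bigoplus_{i\leq h}t^{c_i}\cO e_i\oplus\bigoplus_{i>h}\cO e_i,\qquad c_i\geq1.
\]
By Nakayama's lemma, $X(\ker Y)=U$ if and only if the $r-h$ vectors $X(e_i)$ with $i>h$ span $U/tU$. This condition on $X$ has volume $\theta(r-h,\rho,\rho)$. Now \eqref{Psi} follows from \eqref{fibration}.

The factor $\theta(r-h,\rho,\rho)$ is non-zero if and only if $x(k-1)\leq r$, and its leading term is then $1$. The factor $\Theta$ is non-zero if and only if $b$ is non-decreasing and $0\leq b\leq\min(r,a-\rho)$. By \eqref{theta}, its $j$-th factor is monic of degree $-(r-b(j))(a(j)-\rho-b(j))$. Substituting $b=x-\rho$ gives the remaining assertions.
\end{proof}

\begin{subs}{\bf Classes of the contact loci.}\label{classes}
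We return to the rooted tree $\Gamma$. Let $H_v$ be the tensor product of the spaces $\bR^{d_w}$, where $w$ runs over $v$ and its descendants. Put $r_o=1$, and regard each core $A_v$ as a matrix with $r_v$ rows and $d_v\prod_{c\in\mathrm{ch}(v)}r_c$ columns. Define recursively
\begin{equation}\label{recursion}
P_v=I_{d_v}\otimes\bigotimes_{c\in\mathrm{ch}(v)}M_c,\qquad M_v=A_vP_v.
\end{equation}
Thus $M_v$ is the contraction of the subtree below $v$. Its rows lie in $H_v$, and $M_o=\Phi(A)$.

For $v\neq o$, let $T_v$ be the matrix obtained from $T$ by cutting the edge $v$, with rows in $H_v$. Its row space $U_v\subset H_v$ has dimension $\rho_v$. It is the smallest subspace for which $T$ lies in the tensor product of $U_v$ with the remaining factors. Applying this description to all children of a vertex at once, we obtain
\begin{equation}\label{nested}
U_v\subset\bR^{d_v}\otimes\bigotimes_{c\in\mathrm{ch}(v)}U_c\quad(v\neq o),\qquad
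T\in\bR^{d_o}\otimes\bigotimes_{c\in\mathrm{ch}(o)}U_c.
\end{equation}

If $\bm\xi\in\Xi_k$, the functions $x_v$ and $a_v$ are constant on each interval $[j/k,(j+1)/k)$. We put $\bar x_v(j)=x_v(j/k)$ and $\bar a_v(j)=a_v(j/k)$.
\end{subs}

\begin{proposition}\label{volume}
For every $k\geq1$, we have
\begin{equation}\label{main}
[\mathscr X_k]\,\bL^{-k\delta}=\sum_{\bm\xi\in\Xi_k}\bL^{-\sum_j\bar a_o(j)}\prod_{v\neq o}\Psi(r_v,\rho_v,\bar a_v,\bar x_v)
\end{equation}
in $K_0(\mathrm{Var}_\bR)[\bL^{-1}]$. The summand indexed by $\bm\xi$ is a Laurent polynomial in $\bL$ with leading term $\bL^{-kC(\bm\xi)}$.
\end{proposition}

\begin{proof}
For cores with entries in $\cO$, let $R_v$ and $L_v$ be the row modules of $M_v$ and $P_v$ in $H_v\otimes\cO$. Suppose $\Phi(A)=T$. Contracting the part of the tree above the edge $v$ expresses $T_v$ as a left multiple of $M_v$. Therefore
\begin{equation}\label{necessary}
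U_v\otimes\cO\subset R_v\qquad\text{for all }v\neq o.
\end{equation}
The module $R_v$ has $r_v$ generators and a free direct summand of rank $\rho_v$. So there is a unique family $\bm\xi$ satisfying \eqref{xi}, with coordinates in $\frac1k\bZ$, such that $R_v$ has profile $\bar x_v$ for all $v\neq o$. This partitions $\mathscr X_k$ into constructible sets. We fix $\bm\xi$ and compute the volume of the corresponding set.

Choose the cores one at a time, children before parents. At each $v\neq o$, require that $R_v$ contain $U_v\otimes\cO$ and have profile $\bar x_v$. Suppose that the cores preceding $v$ have been chosen. The rule for Kronecker products shows that $L_v$ has profile $\bar a_v$. By \eqref{nested} and the conditions imposed at the children, $L_v$ contains $U_v\otimes\cO$. The latter is a direct summand of $H_v\otimes\cO$, hence of $L_v$. Finally, $A_v\mapsto M_v=A_vP_v$ is a linear surjection onto $L_v^{r_v}$. By Lemma \ref{contain}, the permitted $A_v$ form a set of volume $\Psi(r_v,\rho_v,\bar a_v,\bar x_v)$, whatever the previous choices were.

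At the root, the same argument shows that $L_o$ has profile $\bar a_o$ and contains $T$. The equation $A_oP_o=T$ therefore defines an affine subspace of codimension $\dim_FL_o=\sum_j\bar a_o(j)$.

By \eqref{fibration}, the volume of our set is the product of these volumes. By Lemma \ref{contain}, it is non-zero exactly when $\bm\xi\in\Xi_k$, and it is then monic of degree
\[
-\sum_{j=0}^{k-1}\Big(\bar a_o(j)+\sum_{v\neq o}(r_v+\rho_v-\bar x_v(j))(\bar a_v(j)-\bar x_v(j))\Big)=-kC(\bm\xi).\qedhere
\]
\end{proof}

\section{Learning coefficients}\label{Learning}

\begin{subs}{\bf General trees.}
We first record the polyhedral nature of the minimization.
\end{subs}

\begin{lemma}\label{polyhedral}
The set $\Xi$ is a non-empty finite union of rational polytopes, on each of which $C$ is affine with rational coefficients. Consequently, $\Xi_{\min}$ is also a non-empty finite union of rational polytopes.
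\end{lemma}

\begin{proof}
List the sums $\sum_{c\in\mathrm{ch}(v)}\xi_{c,i_c}$ increasingly, each repeated $d_v$ times. Let $\sigma_{v,i}$ be the $i$-th term of this list, or $\infty$ if the list is shorter. The condition $x_v\leq a_v$ on $[0,1)$ is equivalent to
\[
\xi_{v,i}\geq\min(1,\sigma_{v,i})\qquad\text{for all }i.
\]
The right side is a continuous piecewise affine function of $\bm\xi$ with rational coefficients. The same holds for $C$, since $x_v$ and $a_v$ are sums of indicator functions and
\[
\int_0^1\bm1_{\alpha\leq\tau}\bm1_{\alpha'\leq\tau}\,d\tau=(1-\max(\alpha,\alpha'))_+\qquad(\alpha,\alpha'\geq0).
\]
Here $z_+=\max(z,0)$. By \eqref{nested}, the family with $x_v\equiv\rho_v$ for all $v$ lies in $\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(1)(2)]
By Proposition \ref{volume}, the volume of $\mathscr X_k$ is a Laurent polynomial in $\bL$ of degree $-k\min_{\Xi_k}C$. Its leading coefficient is the number of minimizers of $C$ on $\Xi_k$. Applying the complex and the real virtual Poincar\'e polynomials proves (1).

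Let $k$ run over the large multiples of a suitable integer. By Lemma \ref{polyhedral}, the number of points of $\Xi_{\min}\cap\Xi_k$ has order $k^{\dim\Xi_{\min}}$. Hence $B_k$ has degree $-k\min_\Xi C$ and a leading coefficient of order $k^{\dim\Xi_{\min}}$. Comparison with Proposition \ref{criterion} proves (2).
\end{proof}

For the last part, we use the minimal norm argument of Kempf and Ness \cite{KN79}.

\begin{proof}[Proof of Theorem \ref{ThmA}(3)]
For an edge $e$ with endpoints $v,w$, let $A_{v,e}$ and $A_{w,e}$ be the two cores written as matrices whose $r_e$ rows are indexed by the bond $e$. The group $G=\prod_e\mathrm{GL}_{r_e}(\bR)$ acts on $\mathcal P$, with $g\in\mathrm{GL}_{r_e}(\bR)$ sending $(A_{v,e},A_{w,e})$ to $(gA_{v,e},g^{-\top}A_{w,e})$. This action preserves $\Phi$, so it preserves the closed set $\Sigma$ of \eqref{Sigma}. It suffices to show that $\Sigma$ contains a minimal parameter and that all minimal parameters lie in one $G$-orbit.

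Take $A\in\Sigma$ of smallest Euclidean norm. Differentiating the norm along the action gives
\[
A_{v,e}A_{v,e}^\top=A_{w,e}A_{w,e}^\top
\]
for every edge. Thus $A_{v,e}$ and $A_{w,e}$ have the same column space, say of dimension $r'_e$. After an orthogonal change of basis on each bond, $A$ is obtained by padding from a representation with bond dimensions $r'_e$, in which every $A_{v,e}$ has full row rank.

If some $r'_e$ is zero, then all cores vanish since $\Gamma$ is connected. In this case $T=0$ and $A$ is minimal. Otherwise, \eqref{recursion} shows by induction that the contraction of the subtree on either side of $e$ has full row rank $r'_e$. The matrix of $T$ at $e$ then has rank $r'_e$. So $r'_e=\rho_e$, and $A$ is minimal.

For $T=0$, the only minimal parameter is $0$. For $T\neq0$, consider any representation with bond dimensions $\rho_e$. By \eqref{necessary} with $k=1$, the $\rho_v$ rows of $M_v$ form a basis of $U_v$. Acting by $\prod_e\mathrm{GL}_{\rho_e}(\bR)$, we can make these equal to prescribed bases for all $v\neq o$. Each $P_v$ has full row rank, so the equations $M_v=A_vP_v$ and $M_o=T$ then determine all cores.
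\end{proof}

\begin{subs}{\bf Tensor trains.}
On a path, the different values of $\tau$ interact only through monotonicity.
\end{subs}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Here $a_i=d_ix_{i-1}$. Therefore the points of $\Xi$ correspond bijectively to the non-decreasing right-continuous maps $\bm x:[0,1)\to\Lambda$, and
\[
C(\bm\xi)=\int_0^1Q(\bm x(\tau))\,d\tau.
\]
The constant maps correspond to $\Xi_1$. Hence $\min_\Xi C=\min_{\Xi_1}C=\min_\Lambda Q$, and $\Xi_{\min}$ consists of the maps whose values are all minimizers of $Q$.

The values of such a map form a chain. A map with values in a given chain of cardinality $h$ is determined by the $h$ lengths of the intervals on which it takes these values. These lengths are arbitrary non-negative numbers with sum $1$, and $\bm\xi$ is an injective affine function of them. So $\Xi_{\min}$ is a union of simplices, one of dimension $h-1$ for each chain of $h$ minimizers. Theorem \ref{ThmA} now gives the result.
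\end{proof}

\begin{subs}{\bf Homogeneous networks.}\label{homogeneous}
From now on, the data are homogeneous and the root $o$ is a leaf. Put $\gamma=\lfloor s^2/4\rfloor$. For $v\neq o$, write
\[
\zeta_{v,i}=\xi_{v,\rho+i}\quad(1\leq i\leq s),\qquad y_v(\tau)=x_v(\tau)-\rho=\#\{i\mid\zeta_{v,i}\leq\tau\}.
\]
For $I\subset\mathrm{ch}(v)$, let $n_I(\tau)$ be the number of tuples $(i_c)_{c\in I}$ with $\sum_{c\in I}\zeta_{c,i_c}\leq\tau$. Since $d_v\rho^{|\mathrm{ch}(v)|}=\kappa\rho$ for $v\neq o$, we have
\[
a_v=\kappa\rho+\kappa\sum_{c\in\mathrm{ch}(v)}y_c+h_v,\qquad
h_v:=\kappa\sum_{I\subset\mathrm{ch}(v),\ |I|\geq2}\rho^{1-|I|}n_I.
\]
In particular, $a_v\geq\kappa\rho\geq r$, so every family satisfying \eqref{xi} lies in $\Xi$. At the root, $a_o=\kappa\rho(\rho+y_c)$, where $c$ is the only child of $o$.

Substitute these expressions into \eqref{cost}, writing $r+\rho-x_v=\rho+(s-y_v)$. The integrand becomes
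\begin{equation}\label{integrand}
C_0-\sum_{v\neq o}y_v(s-y_v)+\kappa\sum_{v\neq o}\sum_{c\in\mathrm{ch}(v)}(s-y_v)y_c+\sum_{v\neq o}(r-y_v)h_v.
\end{equation}
Indeed, the remaining coefficient of $y_v$ is $\kappa\rho-\rho-(\kappa-1)\rho=0$, where the first term comes from the parent of $v$. Since $r-y_v\geq\rho$, we also have
\begin{equation}\label{pairs}
(r-y_v)h_v\geq\kappa\sum_{I\subset\mathrm{ch}(v),\ |I|=2}n_I.
\end{equation}
If the right side vanishes, then so does the left side.

We now restate this without reference to the root. The \textit{exponents of the edge $v$ toward its upper endpoint} are the numbers $\zeta_{v,i}$. Its \textit{exponents toward its lower endpoint} $v$ are the numbers $1-\zeta_{v,i}$. For distinct edges $e,e'$ with a common vertex, and with exponents $(\alpha_i)$ and $(\alpha'_j)$ toward that vertex, put
\[
\langle e,e'\rangle=\sum_{i,j}(1-\alpha_i-\alpha'_j)_+.
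\]
Then $\langle v,c\rangle=\int_0^1(s-y_v)y_c\,d\tau$ for a child $c$ of $v$, and $\langle c,c'\rangle=\int_0^1n_{\{c,c'\}}\,d\tau$ for two siblings. Let $\Pi$ be the sum of $\langle e,e'\rangle$ over all unordered pairs of adjacent edges, and let $g_e=\int_0^1y_e(s-y_e)\,d\tau$. By \eqref{integrand} and \eqref{pairs},
\begin{equation}\label{symmetric}
C(\bm\xi)\geq C_0-\sum_eg_e+\kappa\Pi,\qquad\text{with equality if }\Pi=0.
\end{equation}
\end{subs}

\begin{lemma}\label{integer}
Let an integer $0\leq z_v\leq s$ be attached to each vertex of a finite rooted tree. Then
\[
\sum_v\Big(-z_v(s-z_v)+2(s-z_v)\sum_{c\in\mathrm{ch}(v)}z_c+2\sum_{\{c,c'\}\subset\mathrm{ch}(v)}z_cz_{c'}\Big)\geq-\gamma,
\]
where the last sum is over unordered pairs of distinct children.
\end{lemma}

\begin{proof}
Let $W_v$ be the same sum taken over $v$ and its descendants. We show by induction that there is an integer $0\leq b_v\leq z_v$ with $W_v\geq-b_v(s-b_v)$. Put $b=\sum_{c\in\mathrm{ch}(v)}b_c$. Since $z_c\geq b_c$, we get
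\begin{align*}
W_v&\geq-\sum_cb_c(s-b_c)+2\sum_{\{c,c'\}}b_cb_{c'}+2(s-z_v)b-z_v(s-z_v)\\
&=-b(s-b)+2(s-z_v)b-z_v(s-z_v)\\
&=-(z_v-b)\big(s-(z_v-b)\big).
\end{align*}
If $b\leq z_v$, take $b_v=z_v-b$. If $b>z_v$, the last expression is positive, and we take $b_v=0$.
\end{proof}

\begin{lemma}\label{path}
Let $e_1,\dots,e_p$ be the consecutive edges of a simple path in $\Gamma$. Then
\begin{equation}\label{pathineq}
\sum_{i=1}^pg_{e_i}-2\sum_{i=1}^{p-1}\langle e_i,e_{i+1}\rangle\leq\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Let $z_i(\tau)$ be the number of exponents of $e_i$, in the direction of the path, which are at most $\tau$. Almost everywhere, $z_i(\tau)$ equals $y_{e_i}(\tau)$ or $s-y_{e_i}(1-\tau)$, according to the direction. Therefore $g_{e_i}=\int_0^1z_i(s-z_i)\,d\tau$.

Let $(\alpha_a)$ and $(\alpha'_b)$ be the exponents of $e_i$ and $e_{i+1}$ toward their common vertex. Then $z_i(s-z_{i+1})$ counts the pairs $(a,b)$ with $\alpha_a\leq\tau<1-\alpha'_b$. So its integral is $\langle e_i,e_{i+1}\rangle$. For each $\tau$, apply Lemma \ref{integer} to the rooted tree on $\{1,\dots,p\}$ in which $i$ is the only child of $i+1$, and integrate.
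\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}(1)]
Embed $\Gamma$ in the plane and walk once around it. The walk turns back only at the leaves, so it splits into $\ell$ simple paths joining consecutive leaves. We call them the \textit{boundary paths}. Every edge lies on exactly two of them. Hence every pair of adjacent edges lies on at most two. Summing \eqref{pathineq} over the boundary paths gives $2\sum_eg_e-4\Pi\leq\ell\gamma$. By \eqref{symmetric},
\begin{equation}\label{lower}
C(\bm\xi)\geq C_0-\frac{\ell\gamma}{2}+(\kappa-2)\Pi.
\end{equation}

We next attain the value $C_0-\ell\gamma/2$. If $n=1$, let $\lfloor s/2\rfloor$ exponents be $0$ and the others be $1$. Then $\Pi=0$, $g_e=\gamma$, and $\ell=2$. Suppose $n\geq2$. On every edge which contains no leaf, let all exponents be $1/2$. On each of the $\ell$ other edges, let $\lfloor s/2\rfloor$ of the exponents toward the inner endpoint be $1/2$, and the others be $1$. All exponents toward inner vertices are at least $1/2$, so $\Pi=0$. Moreover, $g_e=\gamma/2$ on the $\ell$ edges containing a leaf, and $g_e=0$ on the others. Thus $C=C_0-\ell\gamma/2$ by \eqref{symmetric}, and Theorem \ref{ThmA}(2) gives $\lambda$.

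Finally, let $\bm\xi\in\Xi_1$. Then the $y_v$ are constant and $n_{\{c,c'\}}=y_cy_{c'}$. Apply Lemma \ref{integer} to the rooted tree $\Gamma\setminus\{o\}$. Together with \eqref{integrand}, \eqref{pairs}, and $\kappa\geq2$, it gives $C(\bm\xi)\geq C_0-\gamma$. Equality holds when $y_c=\lfloor s/2\rfloor$ for the child $c$ of $o$ and all other $y_v$ vanish. Theorem \ref{ThmA}(1) gives the codimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}(2)]
Since $\kappa\geq3$, the derivation of \eqref{lower} shows that $\bm\xi\in\Xi_{\min}$ if and only if
\begin{equation}\label{equality}
\Pi=0\quad\text{and}\quad\sum_ig_{e_i}=\gamma\ \text{ on every boundary path}.
\end{equation}
If $s=0$, then $\Xi$ is a point and $m=1$.

\noindent\textit{Case 1: $s=1$.} Here $\gamma=0$ and all $g_e$ vanish, so $\Xi_{\min}$ is the subset $\Pi=0$ of $\Xi=[0,1]^n$. It contains the non-empty open set where $1/2<\zeta_{v,1}<1$ for all $v\neq o$ and $\zeta_{v,1}<\zeta_{c,1}$ for all $c\in\mathrm{ch}(v)$. Hence $m=n+1$.

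\noindent\textit{Case 2: $s\geq2$.} For an endpoint $w$ of an edge $e$, let $\eta(e,w)$ be the smallest exponent of $e$ toward $w$. If $e$ joins $v$ and $w$, then its exponents toward $w$ span the interval $[\eta(e,w),1-\eta(e,v)]$, whose length is
\[
l_e=1-\eta(e,v)-\eta(e,w)\geq0.
\]
Outside this interval, the counting function of the exponents is $0$ or $s$. Hence $g_e\leq\gamma l_e$. Equality holds if and only if the smallest $\lfloor s/2\rfloor$ exponents coincide and the largest $\lfloor s/2\rfloor$ exponents coincide. We call such an edge \textit{balanced}. Its exponents are determined by the two values of $\eta$ if $s$ is even. If $s$ is odd, the middle exponent can in addition be any point of the interval.

The condition $\Pi=0$ says that
\begin{equation}\label{eta}
\eta(e,w)+\eta(e',w)\geq1\qquad\text{for all distinct edges }e,e'\ni w.
\end{equation}
Assume this. For a boundary path with vertices $w_0,\dots,w_p$ and edges $e_1,\dots,e_p$, we have
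\[
\sum_{i=1}^pl_{e_i}=1-\eta(e_1,w_0)-\eta(e_p,w_p)-\sum_{i=1}^{p-1}\big(\eta(e_i,w_i)+\eta(e_{i+1},w_i)-1\big)\leq1.
\]
As $\gamma>0$, it follows that \eqref{equality} is equivalent to \eqref{eta} together with three conditions: all edges are balanced, $\eta(e,w)=0$ at every leaf $w$, and equality holds in \eqref{eta} whenever $e,e'$ are cyclically consecutive at $w$.

Suppose $\deg w\geq3$, and let $e,e',e''$ be three cyclically consecutive edges at $w$. Then
\[
\eta(e,w)=1-\eta(e',w)=\eta(e'',w),
\]
so \eqref{eta} gives $\eta(e,w)\geq1/2$. This holds for every $e\ni w$, and consecutive values add up to $1$. Therefore the conditions at $w$ say precisely that $\eta(e,w)=1/2$ for all $e\ni w$. At a vertex of degree $2$, they say that the two values add up to $1$.

Cut $\Gamma$ into paths at its vertices of degree at least $3$. On each piece, the values of $\eta$ are determined by the lengths $l_e$. These lengths are arbitrary non-negative numbers whose sum is $1$, $1/2$, or $0$, according as the piece contains two leaves of $\Gamma$, one, or none. The choices on different pieces are independent. A piece without leaves contributes no parameter. A leg with $p$ edges contributes $p-1$ parameters if $s$ is even, and $2p-1$ parameters if $s$ is odd. Hence $\dim\Xi_{\min}$ is $n'-q$ or $2n'-q$ respectively, and Theorem \ref{ThmA}(2) completes the proof.
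\end{proof}

\begin{example}
Let $\Gamma$ be the star with three leaves, let $d_v=r_e=3$ for all $v$ and $e$, and let $T$ have rank one. Then $\kappa=3$, $s=2$, and $C_0=21$. Theorem \ref{ThmC} gives
\[
\operatorname{codim}Z=20,\qquad\lambda=\frac{39}{4},\qquad m=1.
\]
The gap is already visible modulo $t^2$. Take the center as root, and let each of the three $3\times3$ leaf matrices have Smith form $\mathrm{diag}(1,t,0)$, with row module containing the corresponding factor of $T$. By Lemma \ref{contain}, this has codimension $6+2=8$ at each leaf. The central core must then satisfy $3\cdot1+3\cdot4=15$ linear equations. The resulting family of jets has codimension $39<2\operatorname{codim}Z$.
\end{example}

\end{document}
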